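\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{exam}[lem]{Example}
\numberwithin{equation}{section}

\newcommand\bbR{\mathbb{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cF{\mathcal{F}}
\newcommand\setm{\smallsetminus}
\newcommand\rk{\operatorname{rk}}
\newcommand\supp{\operatorname{supp}}
\newcommand\Span{\operatorname{span}}

\begin{document}

\title[Unbounded Totally Unimodular Polyhedra]{Listing the Vertices of Unbounded Totally Unimodular Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A polyhedron is totally unimodular if its constraint matrix is; the right-hand side is arbitrary. Such a polyhedron may have vastly more extreme rays than vertices. We show that the vertices alone can be listed in time quadratic in their number and polynomial in the input size. The main step is to list, with polynomial delay and in polynomial space, the directed circuits through a given element of a regular oriented matroid.
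\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The \emph{vertex enumeration problem} asks for all the vertices of a polyhedron given by linear inequalities. The answer can be exponentially long, so one hopes for a running time polynomial in the sizes of the input and the output together. That has been achieved for simple polyhedra \cite{Dyer, AF}, for $0/1$-polytopes \cite{BL}, and for polytopes of bounded branch-width \cite{RS}.

Boundedness matters in the last two results. An unbounded polyhedron can have few vertices and an enormous number of unbounded edges, so an algorithm that inspects all the edges at a vertex may take exponential time to produce a short list. Khachiyan, Boros, Borys, Elbassioni, and Gurvich proved that the obstacle is real: unless $\mathrm{P}=\mathrm{NP}$, the vertices of an unbounded polyhedron cannot be listed in output-polynomial time \cite{KBBEG}. Their polyhedra are given by the incidence matrix of a digraph with one additional row, and the problem stays hard when all the vertices are $0/1$-vectors \cite{BEGT}.

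Without the additional row the situation is different. Provan listed the vertices of network polyhedra and dual network polyhedra, bounded or not, in time quadratic in their number \cite{Provan}. Network matrices and their transposes are the principal building blocks in Seymour's decomposition of totally unimodular matrices \cite{Seymour}. One is therefore led to ask whether Provan's theorem holds for every totally unimodular matrix.

The closest previous result is that of Elbassioni and Makino \cite{EM}, who built on \cite{BEGM}. They used Seymour's decomposition to list, in incremental polynomial time, the vertices of $\{x\ge0 : Ax\ge\mathbf1\}$ when $A$ is a totally unimodular $0/1$-matrix. Those vertices are the minimal transversals of a hypergraph, on which the proof depends, and the only extreme rays are the coordinate directions. Elbassioni and Makino also identified the chief difficulty in using the decomposition for enumeration: a part of a $3$-sum can have exponentially more solutions than the whole.

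We prove that Provan's theorem does hold for all totally unimodular matrices and all right-hand sides. If the polyhedron has $N$ vertices, they can be listed in time $(N+1)^2$ times a polynomial in the input size, however many extreme rays there may be (Theorem \ref{T:vertices}). Like Provan we walk along bounded edges only. These edges correspond to directed circuits through a specified element of a regular oriented matroid, and we show that such circuits can be listed with polynomial delay in polynomial space (Corollary \ref{C:circuits}). This is a common generalization of the listing of directed paths \cite{RT} and of directed bonds separating two vertices (see \cite{Provan, PS}).

Replacing one side of a $3$-sum by a small substitute is a familiar device in optimization \cite{Truemper, AWZ}, where the substitute need only preserve an optimum. For listing it must neither lose a solution nor duplicate one. We find that a mixed graph with at most five edges always does this exactly. Seymour's theorem supplies a side with at least six elements, and the difference of one makes the recursion work.

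\emph{Terminological note.} A directed circuit is what oriented matroid theory usually calls a positive circuit. We reserve ``vertex'' for polyhedra; graphs have ``nodes''.

\section{Technical introduction}\label{sec:tech}

We use elementary matroid theory as in \cite{Oxley} and the theory of linear programming as in \cite{Schrijver}. The following special words, all defined below, generalize notions about a graph with two or three terminals.
\begin{enumerate}[\qquad]
\item \emph{Port}: the analog of the edge or triangle on the terminals.
\item \emph{System}: the analog of a mixed graph with its terminals.
\item \emph{Route}: the analog of a path from one terminal to another.
\item \emph{Direct route}: the analog of such a path that avoids the third terminal.
\item \emph{Pattern}: the record of which direct routes exist.
\end{enumerate}

A \emph{mixed graph} has directed and undirected edges; its paths must respect the directions. A listing algorithm outputs each solution exactly once. It has \emph{polynomial delay} if the times before the first output, between consecutive outputs, and after the last output (or the whole time, if there is no output) are polynomial in the input size.

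\subsection{Unimodular configurations}\

A \emph{configuration} is a finite family of vectors $a_e$ in a real vector space. We identify it with its index set, and unions of configurations are disjoint unions. To \emph{contract} a subset $Z$ is to remove it and pass to the quotient by $\Span Z$.

A configuration is \emph{unimodular} if all its bases have the same determinant up to sign. The columns of a totally unimodular matrix are unimodular. Conversely, a unimodular configuration written in the coordinates of one of its bases is a totally unimodular matrix. We always store it that way, so all entries are $0,\pm1$. Its matroid is regular. Unimodularity survives deletion, contraction, and negation of elements. If an element lies in the span of an independent subset, its coefficients are $0,\pm1$ by Cramer's rule.

A \emph{port} is either one nonzero vector, or three vectors that span a plane and have sum zero. For a port $T$ we write $\pm T$ for the set of its two or six signed vectors.

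\begin{lem}\label{L:unimod}
\begin{enumerate}[{\rm(1)}]
\item If $T$ is a port, $0\ne w\in\Span T$, and $T\cup\{w\}$ is unimodular, then $w\in\pm T$.
\item Suppose a unimodular configuration contains, up to sign, all differences $p_i-p_j$ $(i\ne j)$ of certain points $p_1,\dots,p_r$ of its span. If $q$ is outside that span, adjoining all the vectors $q-p_i$ preserves unimodularity.
\end{enumerate}
\end{lem}

\begin{proof}
(1) This is clear if $|T|=1$. Otherwise $w$ has coefficients $0,\pm1$ with respect to $t_1,t_2\in T$. The only such nonzero vectors outside $\pm T$ are $\pm(t_1-t_2)$, which have determinant $\pm2$ with $t_1+t_2$.

(2) A new basis contains some $q-p_i$. Subtract it from every other member of the form $q-p_j$. The determinant is unchanged, and the result is $q-p_i$ together with an old basis, up to signs.
\end{proof}

\subsection{Decomposition}\

The connectivity of a subset $Y$ of a configuration, with complement $X$, is
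$$\lambda(Y):=\dim(\Span X\cap\Span Y)=\rk X+\rk Y-\rk(X\cup Y).$$
It does not increase when the partition is restricted to a minor, nor when an element of $Y$ that is spanned by $X$ is moved to $X$.

The matroid $R_{12}$ is represented over $\mathrm{GF}(2)$, with basis $b_1,\dots,b_6$, by the union of
\begin{align*}
X_1&=\{b_1,\ b_5,\ b_1+b_5,\ b_2,\ b_6,\ b_2+b_6\},\\
X_2&=\{b_3,\ b_4,\ b_1+b_2+b_3,\ b_1+b_2+b_4,\ b_3+b_5+b_6,\ b_4+b_5+b_6\}.
\end{align*}
Each of these sets has rank $4$, is closed, and is a union of circuits. Thus $\lambda(X_2)=2$, and moving any one element to the other side raises the connectivity to $3$.

\begin{thm}[Seymour \cite{Seymour}; see {\cite[Chapter 13]{Oxley}} and {\cite[Section 11.3]{Truemper}}]\label{T:seymour}
Let $M$ be a $3$-connected regular matroid that is not graphic, not cographic, and not the ten-element matroid $R_{10}$. Then $M$ has $R_{12}$ as a minor, and its ground set has a partition $(Y_1,Y_2)$ with $X_i\subseteq Y_i$ and $\lambda(Y_2)=2$.
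\end{thm}

We need two standard algorithms, for which see \cite[Chapters 19--20]{Schrijver} and \cite{Truemper}. First, one can decide in polynomial time whether the matroid of a unimodular configuration is graphic or cographic. If it is, one can construct a connected digraph whose cycle space or cut space, respectively, is the space of linear dependencies of the configuration. Second, by matroid intersection one can minimize $\lambda(Y)$ in polynomial time over all $Y$ that contain one given set and avoid another.

\subsection{Systems and routes}\

\begin{defn}[System]
A \emph{system} $\cS=(E,T)$ consists of a configuration $E$, each of whose elements is marked \emph{directed} or \emph{free}, and a port $T$, such that $E\cup T$ is unimodular. Its \emph{size} is $|E|+|T|$ and its \emph{matroid} is that of $E\cup T$. We write $I:=\Span T$.
\end{defn}

A vector $x\in\bbR^E$ is \emph{admissible} if $x_e\ge0$ for every directed element $e$. Its \emph{value} is $\partial x:=\sum_e x_ea_e$. We write $W(x)$ for the span of its support.

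\begin{defn}[Route]
A \emph{route} is an admissible vector with independent support and with value in $\pm T$. It is \emph{direct} if $W(x)\cap I$ is a line, and \emph{indirect} otherwise. The \emph{pattern} $U(\cS)\subseteq\pm T$ is the set of values of direct routes.
\end{defn}

The entries of a route are $0,\pm1$. If $|T|=1$, every route is direct. Hence the set of all routes of value $u$ in $(E,T)$ is the set of direct routes of value $u$ in $(E,\{u\})$. Our applications need only one-element ports, but the recursion creates the others.

\begin{lem}\label{L:routes}
\begin{enumerate}[{\rm(1)}]
\item If some admissible vector has value $u\in\pm T$, then some route has value $u$.
\item An indirect route is the sum of two direct routes.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Take an admissible vector of value $u$ with minimal support. If the support were dependent, we could add a multiple of a dependency until a coordinate first vanished, contradicting minimality.

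(2) Let $x$ be indirect, so $I$ is a plane contained in $W(x)$. Write $\partial x=u'+u''$ with $u',u''\in\pm T$. Let $x',x''$ be the vectors supported within $\supp x$ that have values $u',u''$. Then $x=x'+x''$, and all three vectors have entries $0,\pm1$. So at each element of $\supp x$ one of $x',x''$ agrees with $x$ and the other vanishes. Thus both are routes, with disjoint supports. Since $\supp x$ is independent, $u''\notin W(x')$ and $u'\notin W(x'')$, so both are direct.
\end{proof}

\section{The graph models}\label{sec:graphs}

We begin with the systems that need no decomposition. The first lemma is an instance of the method of Provan and Shier \cite{PS}; we give the short proof for the form we require.

\begin{lem}\label{L:bonds}
Let $K$ be a connected mixed graph, $y$ a node, and $Y$ a nonempty set of nodes. One can list with polynomial delay, in polynomial space, the node sets $X$ such that $y\in X$, $X\cap Y=\varnothing$, no directed edge enters $X$, and both $X$ and its complement induce connected subgraphs of the underlying graph.
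\end{lem}

\begin{proof}
More generally, we list the solutions that contain a given connected set $X_0\ni y$. Enlarge $X_0$ to $X_1$ by repeatedly adding the tail of an entering directed edge. Then $X_1$ is connected and is contained in every solution that contains $X_0$. If $Y$ does not lie in a single component of $K\setm X_1$, there is no solution. If it does, let $\hat X$ be the complement of that component. Then $\hat X$ is connected, and every edge joining it to its complement meets $X_1$. So $\hat X$ is a solution, and it lies in every solution that contains $X_0$.

Output $\hat X$, and let $v_1,\dots,v_r$ be its neighbors outside $\hat X\cup Y$. A larger solution, being connected, contains some $v_i$. Classifying by the first such $i$, we recurse on the pairs
$$(\hat X\cup\{v_i\},\ Y\cup\{v_1,\dots,v_{i-1}\}).$$
Each call either fails or produces an output after polynomial work. The depth and the number of children of a call are at most the number of nodes, so the delay and space are polynomial.
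\end{proof}

\begin{prop}\label{P:basic}
If the matroid of $\cS$ is graphic or cographic, the direct routes of a given value $u$ can be listed with polynomial delay in polynomial space.
\end{prop}

\begin{proof}
Let $t\in T$ be the element with $u=\pm t$, and let $G$ be the representing digraph. Regard the free elements as undirected edges.

\emph{Case 1. The matroid is graphic.} The port is an edge or a triangle. The routes of value $u$ are the paths in $G\setm T$ from one specified end of $t$ to the other. Such a path is direct exactly when it avoids the third node of the triangle, if there is one. Delete that node and list the paths by backtracking, extending a partial path only if it can be completed \cite{RT}.

\emph{Case 2. The matroid is cographic.} A route of value $u$, together with $t$, is a bond that meets $T$ only in $t$ and whose directed elements all cross in the direction prescribed by $u$. If $T=\{t\}$, then $t$ is not an isthmus, and Lemma \ref{L:bonds} applies to $G\setm t$ and the two ends of $t$.

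If $|T|=3$, then $T$ is a bond. Let $E'$ and $E''$ be the edge sets of its two sides. Contracting $T$ in the matroid deletes it from $G$, so the spans of $E'$ and $E''$ are independent modulo $I$. Hence the restrictions of a route to $E'$ and $E''$ both have values in $I$. If both restrictions are nonzero, these values are independent and the route is indirect. We may therefore treat $E'$ and $E''$ one after the other.

To treat $E'$, delete $E''$ from the matroid. This shrinks the second side to a node $o$, which $T$ joins to nodes $y,y',y''$ of the first side $K$, with $t=oy$. A route corresponds to the side $X$ of its bond that omits $o$. Here $X$ is connected, contains $y$, and avoids $y',y''$, and every component of $K\setm X$ contains $y'$ or $y''$. The route is indirect exactly when deleting its support makes $oy'$ an isthmus, that is, when $y'$ and $y''$ lie in different components of $K\setm X$. So it is direct exactly when $K\setm X$ is connected. Now apply Lemma \ref{L:bonds} with $Y=\{y',y''\}$, after reversing all directions if $u$ requires it.
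\end{proof}

\section{Routes: separations}\label{sec:sep}

Every other system has to be taken apart. We want the port to stay on one side, and we want the two sides to meet in a new port.

\begin{lem}\label{L:split}
Let $\cS=(E,T)$ have size greater than $10$, with no element of $E$ in $I$. Suppose its matroid $M$ is neither graphic nor cographic. Then one can find in polynomial time a set $E_2\subseteq E$ of one of the following types.
\begin{enumerate}[{\rm\quad(S1)}]
\item $\lambda(E_2)=0$ and $E_2\neq\varnothing$.
\item $\lambda(E_2)=1$, and both $E_2$ and its complement in $E\cup T$ have at least two elements.
\item $\lambda(E_2)=2$, both $E_2$ and its complement have at least six elements, and $M$ is $3$-connected.
\end{enumerate}
\end{lem}

\begin{proof}
If $M$ is disconnected, $T$ lies in one component and any other component has type (S1).

Suppose $M$ is connected and has a $2$-separation $(X,Y)$, named so that $X$ contains most of $T$. If $Y$ avoids $T$, it has type (S2). Otherwise $Y\cap T=\{t\}$ and $X$ spans $t$. Then $Y\setm t$ has type (S2) unless it is a single element $f$. In that event $\rk Y=2$, because $a_f\notin I$. So $X\cup\{t\}$ has rank $\rk M-1$ and $f$ is a coloop, contrary to connectedness.

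Finally, suppose $M$ is $3$-connected. Take the partition of Theorem \ref{T:seymour}, exchanging the indices if necessary so that $Y_1$ contains most of $T$. Put $E_2:=Y_2\setm T$. If $Y_2$ contains an element $t\in T$, then $Y_1$ spans $t$; so in any case $\lambda(E_2)\le2$. Such a $t$ cannot belong to $X_2$, since $X_2\setm t$ would have connectivity $3$ in the minor $R_{12}$. Hence $E_2\supseteq X_2$ and its complement contains $X_1$. By $3$-connectedness $E_2$ has type (S3).

To find $E_2$, try the types in order. For each, minimize $\lambda$ over the subsets of $E$, with every choice of at most six prescribed elements on each side.
\end{proof}

The next lemma is the usual description of $2$- and $3$-sums, in the real form that we need.

\begin{lem}[Common Port]\label{L:port}
Let $X\cup Y$ be unimodular and let $J:=\Span X\cap\Span Y$. Suppose either that $\dim J=1$, or that $\dim J=2$, the matroid is $3$-connected, and $|X|,|Y|\ge3$. Then there is a port $S$ spanning $J$, computable in polynomial time, such that $X\cup S$ and $Y\cup S$ are unimodular.
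\end{lem}

\begin{proof}
Call a nonzero $s\in J$ a \emph{trace} of $Y$ if $s\equiv\pm a_f$ modulo $\Span Z$ for some $f\in Y$ and $Z\subseteq Y$ with $J\cap\Span Z=0$. Contracting $Z$ shows that $X\cup\{s\}$ is then unimodular. We first find a port $S$ of traces for which $X\cup S$ is unimodular.

Extend a basis of $X$ by $Z\subseteq Y$ to a basis of $X\cup Y$. For $f\in Y\setm Z$ write
$$a_f=s_f+\sum_{z\in Z}d_{zf}a_z,\qquad s_f\in J,\quad d_{zf}\in\{0,\pm1\}.$$
The $s_f$ span $J$, and $X$ together with all of them is unimodular. If $\dim J=1$, take any nonzero $s_f$ as the port. If $\dim J=2$, choose a basis $s_1,s_2$ of $J$ among them. Every $s_f$ has coefficients $0,\pm1$ in this basis. We claim there is a trace $s_3=\pm s_1\pm s_2$.

If no $s_f$ has this form, consider the bipartite graph with node set $Y$ and an edge $zf$ whenever $d_{zf}\neq0$. Suppose no path joins an $f$ with $s_f=\pm s_1$ to one with $s_f=\pm s_2$. Then $Y$ splits into two unions of components, $Y_1$ and $Y_2$, with $s_f\in\bbR s_i$ for $f\in Y_i\setm Z$. Each has $\lambda(Y_i)\le1$ and one has at least two elements, contradicting $3$-connectedness.

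So take a shortest such path $f_0z_1f_1\cdots z_lf_l$. It is induced, and $s_{f_i}=0$ for $0<i<l$. Modulo the span of $Z\setm\{z_1,\dots,z_l\}$ we have
$$a_{f_0}\equiv\pm s_1\pm a_{z_1},\qquad a_{f_i}\equiv\pm a_{z_i}\pm a_{z_{i+1}}\ \ (0<i<l),\qquad a_{f_l}\equiv\pm s_2\pm a_{z_l}.$$
Replace $z_1,\dots,z_l$ in $Z$ by $f_1,\dots,f_l$. The new set still spans a complement of $\Span X$, and modulo its span $a_{f_0}\equiv\pm s_1\pm s_2$. That proves the claim.

After sign changes, $S=\{s_1,s_2,s_3\}$ is a port. Both $X\cup\{s_1,s_2\}$ and $X\cup\{s_3\}$ are unimodular. In a basis of $X\cup S$ that uses two members of $S$, replacing them by $s_1,s_2$ changes the determinant at most in sign. Therefore $X\cup S$ is unimodular.

By symmetry there is a port $S'$ of traces of $X$, spanning $J$, with $Y\cup S'$ unimodular. For $s'\in S'$, the contraction that defines $s'$, applied to $X\cup S$, shows that $S\cup\{s'\}$ is unimodular. By Lemma \ref{L:unimod}(1), $\pm S'=\pm S$.
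\end{proof}

\section{Routes: substitution}\label{sec:subst}

Throughout this section $\cS=(E,T)$ is a system and $E_2$ has type (S2) or (S3). Put
$$E_1:=E\setm E_2,\qquad V_1:=\Span(E_1\cup T),\qquad J:=V_1\cap\Span E_2.$$
Let $S$ be the port of Lemma \ref{L:port}, so that $\cS_2:=(E_2,S)$ is a system.

Choose two or three affinely independent points $p_i\in J$, the \emph{terminals}, whose differences are the vectors of $\pm S$. We view $p_j-p_i$ as an arc $ij$. The pattern $U:=U(\cS_2)$ is then a digraph on the terminals. It is tempting to substitute this digraph for $E_2$, but that duplicates routes.

\begin{exam}[Claws]
Let $E_2$ be three undirected edges joining the terminals to a new node. Then $U$ has all six arcs. Between two terminals there is one route in $E_2$, but there are two paths in $U$. A chain of $r$ claws has one route from end to end, while the corresponding chain of triangles has $2^r$.
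\end{exam}

\begin{lem}[Exact Substitute]\label{L:gadget}
For every digraph $U$ on two or three terminals there is a mixed graph $H$ containing the terminals, with at most one or five edges respectively, that has the following properties for all distinct terminals $i,j$.
\begin{enumerate}[{\rm\quad(H1)}]
\item There is at most one path from $i$ to $j$.
\item There is such a path with no terminal in its interior if and only if $ij\in U$.
\end{enumerate}
\end{lem}

\begin{proof}
If $U$ contains no three arcs $ij,jk,ik$, let $H$ be $U$ with each pair of opposite arcs merged into one undirected edge. Otherwise label the terminals so that $12,23,13\in U$. There are three cases, in which $q,q'$ denote new nodes.

\emph{Case 1. $U$ has five arcs.} Let $ji$ be the missing arc and $k$ the third terminal. Take a directed triangle $k\to q\to q'\to k$ with undirected edges $iq$ and $jq'$. The paths between terminals are
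$$iqq'j,\qquad iqq'k,\qquad kqi,\qquad kqq'j,\qquad jq'k,\qquad jq'kqi,$$
and only the last has an interior terminal.

\emph{Case 2. $U=\{12,23,13,31\}$.} Take a directed triangle $1\to q\to3\to1$ and an undirected edge $2q$. The paths between terminals are $1q2$, $2q3$, $1q3$, $31$, $2q31$, and $31q2$.

\emph{Case 3. The set $U\cap\{21,32,31\}$ is $\varnothing$, $\{21\}$, $\{32\}$, or all three arcs.} Take a claw with center $q$. The edge $2q$ is undirected. The edge $1q$ is undirected if $21\in U$ and is directed towards $q$ otherwise. The edge $q3$ is undirected if $32\in U$ and is directed towards $3$ otherwise. The paths between terminals are the paths $iqj$ with $ij\in U$.
\end{proof}

Represent the new nodes of $H$ by new independent vectors and each edge by its head minus its tail. Undirected edges are oriented arbitrarily and marked free. Since $E_1\cup T\cup S$ is unimodular, Lemma \ref{L:unimod}(2) shows that
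$$\cS':=(E_1\cup H,\ T)$$
is a system. So is $(H,S)$, whose routes are the paths between terminals and whose direct routes are those with no interior terminal. Also, $V_1\cap\Span H\subseteq J$.

We now determine how much the first side can detect about a route on the second. Say that $x_1\in\bbR^{E_1}$ \emph{accepts} a subspace $L\subseteq J$ if its support is independent,
$$W(x_1)\cap L=0,\qquad\text{and}\qquad\dim\big[(W(x_1)+L)\cap I\big]\le1.$$
If $x_1$ accepts $L$, it accepts every subspace of $L$.

\begin{lem}\label{L:glue}
Let $F$ be $E_2$ or $H$. Let $x_1\in\bbR^{E_1}$ and $y\in\bbR^F$ be admissible, with $u:=\partial x_1+\partial y\in\pm T$. Then $(x_1,y)$ is a direct route of $(E_1\cup F,T)$ if and only if $y$ is zero or a route of $(F,S)$, and $x_1$ accepts $W(y)\cap J$.
\end{lem}

\begin{proof}
Put $L:=W(y)\cap J=W(y)\cap V_1$. Because $W(x_1)$ and $I$ lie in $V_1$,
$$W(x_1)\cap W(y)=W(x_1)\cap L,\qquad (W(x_1)+W(y))\cap I=(W(x_1)+L)\cap I.$$
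So $(x_1,y)$ is a direct route if and only if $y$ has independent support and $x_1$ accepts $L$. It remains to prove that, when this happens and $y\ne0$, the value $w:=\partial y$ belongs to $\pm S$. Note that $w\neq0$ and $w=u-\partial x_1\in L$.

Suppose $L=\bbR w$. In $F\cup S$ contract all of $\supp y$ except one element $f$. The contracted subspace meets $J$ trivially, and modulo it $a_f\equiv\pm w$, since $y_f=\pm1$. Hence $S\cup\{w\}$ is unimodular.

Otherwise $L=J$, so $W(x_1)\cap J=0$. Contract $\supp x_1$ in $E_1\cup T\cup S$. Then $u\equiv w$, and again $S\cup\{w\}$ is unimodular. In both cases Lemma \ref{L:unimod}(1) gives $w\in\pm S$.
\end{proof}

For a direct route $(x_1,h)$ of $\cS'$ define its \emph{fiber} $\cF(x_1,h)\subseteq\bbR^{E_2}$ as follows. If $h=0$, it is $\{0\}$. If $h\ne0$ and $x_1$ accepts $J$, it is the set of all routes of $\cS_2$ of value $\partial h$. In the remaining case it is the set of direct routes of $\cS_2$ of value $\partial h$.

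\begin{thm}[Substitution]\label{T:subst}
Every fiber is nonempty. As $(x_1,h)$ ranges over the direct routes of $\cS'$ of value $u$ and $x_2$ ranges over $\cF(x_1,h)$, the vector $(x_1,x_2)$ ranges over the direct routes of $\cS$ of value $u$, each exactly once. In particular, $U(\cS)=U(\cS')$.
\end{thm}

\begin{proof}
By Lemma \ref{L:glue}, $\cF(x_1,h)$ is precisely the set of $x_2$ for which $(x_1,x_2)$ is a direct route of $\cS$ of value $u$.

To see that it is nonempty, suppose $h\ne0$. If $h$ is direct, then $\partial h\in U$ by (H2), so $\cS_2$ has a direct route of that value. If $h$ is indirect, then $x_1$ accepts $J$. Moreover, $h$ splits at the third terminal into two direct paths, so $\partial h$ is a sum of two members of $U$. The sum of corresponding routes of $\cS_2$ is admissible, and Lemma \ref{L:routes}(1) gives a route of value $\partial h$.

Now let $(x_1,x_2)$ be a direct route of $\cS$ of value $u$, and put $w:=\partial x_2$. We must show that exactly one $h$ makes $(x_1,h)$ a direct route of $\cS'$ of value $u$. Such an $h$ has value $w$ and is zero or a path, so there is at most one by (H1).

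If $x_2=0$, take $h=0$. If $w\in U$, take the direct path of value $w$ in $H$; it serves because $x_1$ accepts $\bbR w$. Otherwise $x_2$ is indirect and $x_1$ accepts $J$. Write $w=p_j-p_i$ and let $k$ be the third terminal. By Lemma \ref{L:routes}(2), the arcs $ik$ and $kj$ belong to $U$. Thus $H$ contains a walk, and hence a path $h$, from $i$ to $j$. By Lemma \ref{L:glue} this path serves.
\end{proof}

\section{Routes: listing}\label{sec:list}

Since no fiber is empty, every call that lists a fiber produces output. That is the reason for the polynomial delay.

\begin{thm}\label{T:routes}
The pattern of a system can be computed in polynomial time. The direct routes of a given value can be listed with polynomial delay in polynomial space.
\end{thm}

\begin{proof}
Both algorithms apply the first of the following steps that is available.
\begin{enumerate}[\quad1.]
\item If the size is at most $10$, use exhaustive search. If the matroid is graphic or cographic, use Proposition \ref{P:basic}; for the pattern, stop each listing at its first output.
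\item If $a_f\in I$ for some $f\in E$, then a direct route using $f$ has value in $\bbR a_f$ and so has support $\{f\}$. Record such routes, delete $f$, and recurse.
\item Apply Lemma \ref{L:split}. If $E_2$ has type (S1), no route uses it; delete it and recurse.
\item Otherwise compute $U(\cS_2)$ with the pattern algorithm and construct $\cS'$. For the pattern, return $U(\cS')$. For the listing, list the direct routes of $\cS'$ of the given value, and after each one list its fiber.
\end{enumerate}
A fiber other than $\{0\}$ is the set of direct routes of a value $w$ in $(E_2,S)$ or $(E_2,\{w\})$, so it is listed by a recursive call. Correctness follows from Theorem \ref{T:subst}.

\emph{The sizes.} Let $n,n',n_2$ be the sizes of $\cS,\cS',\cS_2$ in Step 4. By Lemmas \ref{L:split} and \ref{L:gadget}, $|H|<|E_2|$ and $|S|<|E_1\cup T|$. Therefore
\begin{equation}\label{E:sizes}
n'<n,\qquad n_2<n,\qquad n'+n_2=n+|H|+|S|\le n+8.
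\end{equation}
Consider any recursion tree in which a call of size $n>10$ has at most one smaller child or has two children satisfying the inequalities in \eqref{E:sizes}, and smaller calls have no children. It has at most $\max(1,2n-17)$ calls. Indeed, if there are two children, both of size at least $9$, induction gives at most $1+2(n+8)-34=2n-17$ calls. Otherwise there are at most $2+2(n-1)-17$.

The pattern algorithm has such a tree and does polynomial work in each call. So it runs in polynomial time.

\emph{The delay.} Let $p(n)$ be an increasing polynomial that bounds the delay in Step 1. Let it also bound the work that any other listing call does, outside its recursive listing calls, before its first output, between two outputs, or after its last. This work includes computing $U(\cS_2)$.

To reach its first output, a call in Step 4 runs the listing for $\cS'$ to its first output and then runs one fiber listing to its first output. If there is no output, it runs only the former. To halt after its last output, it finishes one fiber listing and then finishes the listing for $\cS'$. Here we use the fact that no fiber is empty. Thus the calls involved in starting, or in halting, form a tree of the kind just counted, and each of these phases takes time at most $2np(n)$.

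Between two outputs, the call either advances the current fiber listing, or else finishes it, advances the listing for $\cS'$, and starts the next fiber listing. Steps 2 and 3 cost no more. So the greatest delay $D(n)$ for systems of size at most $n$ satisfies
$$D(n)\le D(n-1)+(4n+1)p(n),$$
and it is polynomial.

\emph{The space.} At any moment a listing call has at most two unfinished recursive listing calls, and their sizes satisfy the inequalities in \eqref{E:sizes}. So at most $2n$ listing calls are stored at once, each in polynomial space.
\end{proof}

A \emph{directed circuit} of a matrix $A$ is a minimal support of a nonzero vector $x\ge0$ with $Ax=0$. The directed circuits correspond to the extreme rays of the cone of these vectors.

\begin{cor}[Directed Circuits]\label{C:circuits}
The directed circuits of a totally unimodular matrix that contain a given column can be listed with polynomial delay in polynomial space. So can all its directed circuits.
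\end{cor}

\begin{proof}
Let $e$ be the column. If $a_e=0$, the only circuit is $\{e\}$. Otherwise the circuits correspond to the routes of value $-a_e$ in the system whose port is $\{a_e\}$ and whose elements are the other columns, all directed. To list all directed circuits, list those through the first column, delete that column, and repeat.
\end{proof}

\section{The polyhedral model}\label{sec:poly}

Consider a polyhedron $\{y\in\bbR^d: By\le c\}$ with $B$ totally unimodular and $c$ rational. It has no vertices if it is empty or if $\rk B<d$, and we can test for both. Otherwise the slack map $y\mapsto c-By$ carries it isomorphically onto
$$P=\{x\in\bbR^E: Ax=b,\ x\ge0\},$$
where $\ker A$ is the column space of $B$ and $b=Ac$. We may take $A$ totally unimodular: pivoting brings $B$ to the form $\binom{\mathrm{Id}}{B'}$, and then $A=(-B'\ \ \mathrm{Id})$.

Let $v$ be a vertex of $P$. Its support $Z$ is independent. For $e\in Z$, contract $Z\setm e$ and let $\cS_{v,e}$ be the system whose elements are those of $E\setm Z$, all directed, and whose port is the image $\bar a_e$ of $a_e$.

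\begin{lem}\label{L:edges}
The edges of $P$ at $v$ along which $x_e$ decreases correspond bijectively to the routes of value $\bar a_e$ in $\cS_{v,e}$. An edge at $v$ is bounded if and only if it arises in this way for some $e\in Z$.
\end{lem}

\begin{proof}
A nonzero feasible direction at $v$ is a vector $z\in\ker A$ that is nonnegative outside $Z$. For small $\varepsilon>0$, the point $v+\varepsilon z$ has support $Z\cup\supp z$, so it lies in the relative interior of a face whose dimension is the nullity of that set. Thus $z$ points along an edge exactly when that nullity is $1$. The edge is bounded exactly when $z_e<0$ for some $e$, which must belong to $Z$.

Scale so that $z_e=-1$. The nullity is $1$ if and only if $(Z\cup\supp z)\setm e$ is independent. That says the restriction of $z$ to $E\setm Z$ is a route of value $\bar a_e$ in $\cS_{v,e}$. Conversely, such a route extends uniquely to a vector $z\in\ker A$ with $z_e=-1$, because $Z\setm e$ is independent.
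\end{proof}

\begin{thm}[Vertex Enumeration]\label{T:vertices}
There is a polynomial $g$ with the following property. Let a polyhedron be given by inequalities with a totally unimodular matrix and a rational right-hand side, of total encoding length $\ell$, and let it have $N$ vertices.
\begin{enumerate}[{\rm I.}]
\item The vertices can be listed in time $(N+1)^2g(\ell)$, with the first $k$ of them appearing within time $k^2g(\ell)$.
\item They can also be listed in time $(N+1)^2g(\ell)$ and space $g(\ell)$.
\end{enumerate}
\end{thm}

\begin{proof}
To \emph{scan} a vertex $v$, list the routes of value $\bar a_e$ in $\cS_{v,e}$ for each $e\in\supp v$, and follow each resulting edge to its other end. Report that neighbor only if $e$ is the first coordinate that decreases along the edge. By Lemma \ref{L:edges} a scan reports every neighboring vertex once, and it encounters each at most $|E|$ times. By Theorem \ref{T:routes} the time between encounters is polynomial.

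Since $P$ lies in the nonnegative orthant, it has a lexicographically least point $v^*$. This is a vertex and can be found by linear programming. For any other vertex $v$, write $v^*-v$ as a positive combination of edge directions at $v$. The constructive form of Carath\'eodory's theorem does this in polynomial time. One of these directions is lexicographically negative. It has a negative coordinate, so its edge is bounded and leads to a lexicographically smaller vertex. Fix a deterministic rule for these choices and call the resulting vertex $\pi(v)$. The edges from $v$ to $\pi(v)$ form a spanning tree on the vertices, rooted at $v^*$.

(I) Start at $v^*$ and scan the vertices in breadth-first order, keeping a sorted list of those already found. The tree shows that every vertex is reached. While only $k$ vertices are known, at most $k$ scans have been started, and each has had at most $k|E|$ encounters. This gives both time bounds.

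(II) Use the reverse search of Avis and Fukuda \cite{AF} on the tree. Scan the current vertex $v$, and descend when a neighbor $w$ with $\pi(w)=v$ is reported. After finishing at $w$, return to $\pi(w)$, repeat its scan until $w$ is reported, and continue from there. Only two vertices and one scan need be stored. Each vertex is scanned once on arrival and once more for each child, so there are fewer than $2N$ scans, each with at most $N|E|$ encounters.
\end{proof}

\begin{exam}[Covering Polyhedra]
For totally unimodular $A$, the theorem applies to $\{x\ge0:Ax\ge b\}$. The case of a $0/1$-matrix with $b=\mathbf1$ is the theorem of Elbassioni and Makino \cite{EM}. Here the entries may be negative and $b$ is arbitrary.
\end{exam}

\begin{exam}[Regular Subdivisions]
Give rational heights $c_e$ to the vectors of a unimodular configuration that spans $\bbR^d$. The maximal cells of the induced regular subdivision are the sets $\{e: y\cdot a_e=c_e\}$, where $y$ is a vertex of $\{y: y\cdot a_e\le c_e\text{ for all }e\}$. The extreme rays of this polyhedron correspond to the facets of the cone generated by the configuration. Theorem \ref{T:vertices} lists the maximal cells without listing those facets, and it requires no genericity of the heights.
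\end{exam}

\section{Beyond total unimodularity}\label{sec:beyond}

Two natural extensions are impossible unless $\mathrm{P}=\mathrm{NP}$. Theorem \ref{T:vertices} does not survive the addition of one arbitrary equation to a totally unimodular system, by \cite{KBBEG}. Corollary \ref{C:circuits} does not extend to two prescribed columns, because deciding whether a digraph has a directed cycle through two given arcs is NP-complete \cite{FHW}.

We have obtained polynomial delay for directed circuits but only a quadratic bound for vertices. Whether the vertices of every totally unimodular polyhedron can be listed with polynomial delay is not settled here. Nor do we know whether Theorem \ref{T:vertices} holds for unbounded polyhedra whose subdeterminants are bounded by a constant greater than $1$.

\end{document}
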